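\documentclass[12pt]{amsart}

\usepackage{amsfonts, amsmath, amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{exam}[prop]{Example}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\def\la{\langle}
\def\ra{\rangle}
\def\Si{{\Sigma}}
\def\eps{{\varepsilon}}
\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\cT{{\mathcal T}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\pos}{pos}

\begin{document}

\title[Toric residues and integration by parts]
{Toric Residues, Mirror Symmetry and Integration by Parts}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the Toric Residue Mirror Conjecture of Batyrev and
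Materov for all reflexive polytopes. The conjecture was first proved by Szenes
and Vergne and by Borisov. The hard step in the known algebraic proofs is an
identity for the Hessian of the mirror Laurent polynomial. We deduce it in a
few lines from Cramer's rule and an elementary formula of integration by parts
for intersection numbers. The proof needs no Jeffrey--Kirwan residues, no
integration cycles and no decomposition of the Hessian along the faces of the
polytope.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Mirror symmetry predicts that series which count rational curves on a
Calabi--Yau variety can be read off from its mirror family. For hypersurfaces
in toric varieties, Morrison and Plesser \cite{MP} found a version of this
prediction in which the spaces of curves are themselves toric and the series
sum to rational functions. Batyrev and Materov \cite{BM} made it precise in
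their {\it Toric Residue Mirror Conjecture}: the generating function of
intersection numbers on the Morrison--Plesser spaces $\P_\beta$ is a Laurent
expansion of a toric residue. They proved the equality of the constant terms
in general, and the whole statement for weighted projective spaces and for
products of projective spaces. The purpose of this paper is to prove the
general statement by a short and elementary argument.
\smallskip

Several proofs are known. Szenes and Vergne \cite{SV} write both sides as
integrals of one differential form and compare the two cycles of integration
by a tropical degeneration. Their theorem is also the input for the recent
non-abelian formulas of Ontani \cite{On}. Kim, Oh, Ueda and Yoshida
\cite[Section 8]{KOUY} derive a slightly weaker statement from Givental's
mirror theorem. The simplest proof known to us, and the closest to ours, is
that of Borisov \cite{Bo}. Karu \cite{Ka} recast it in terms of
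Jeffrey--Kirwan residues and extended it to complete intersections, which we do
not consider here.

We follow Borisov's plan. One builds a linear functional out of the
intersection numbers and checks the two properties which define the toric
residue: it vanishes on the Jacobian ideal, and its value on the Hessian is the
volume of the polytope. The first property is easy. The second one says that
infinitely many sums of intersection numbers vanish, one for each class
$\beta\neq0$, and this is where the difficulty lies
(\cite[Theorem 4.5]{Bo}, \cite[Lemma 3.2]{Ka}). Borisov distinguishes cases
according to the anticanonical degree of $\beta$. In degree zero he attaches a
face of the polytope to $\beta$, splits the sum over the facets containing
this face, writes each part as a determinant in an adapted basis, modifies a
row, and examines the monomials in the minors of the new matrix. Karu uses the
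same calculation.
\smallskip

Our main point is that this calculation can be dropped. The terms of the sum
attached to $\beta$ are, up to determinant factors, the coordinates of a
$d$-vector $\eta$. Integration by parts gives $\beta\wedge\eta=0$. So $\eta$ is
divisible by $\beta$, and the sum vanishes because $\beta$ is a linear relation
among the rays of the fan. This treats all $\beta\ne0$ at once and makes no use
of the polytope.

Two smaller changes shorten the rest. We let the spaces $\P_\beta$ cut one
another out by coordinate equations, so that neither Borisov's auxiliary fans
nor the theory of the Jeffrey--Kirwan residue has to be set up. We also define
the functional on all Laurent polynomials, so that the Hessian can be replaced
by one term of its expansion along a row. We quote only the facts needed to
give the two sides of the conjecture a meaning, together with the basic rules
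for Chern classes on orbifolds. No result of \cite{BM,Bo,Ka,SV} is used in the
proof.
\medskip

Sections 2 and 3 introduce the two sides of the conjecture. Section 4 contains
the integration by parts and the Hessian identity. In Section 5 we state the
conjecture and prove it. Section 6 recovers the explicit formulas of \cite{BM}
for weighted projective spaces and for products of projective spaces.

\section{Toric residues}

Let $M=\Z^d$, $d\geq 1$, and let $\Delta\subset M_\R$ be a reflexive polytope
of dimension $d$. We write $\Vol$ for $d!$ times the Euclidean volume. Fix a set
$A=\{0,v_1,\ldots,v_n\}\subset\Delta\cap M$ containing the vertices of
$\Delta$. Let $\eps_1,\ldots,\eps_n$ be the standard basis of $\R^n$, and put
\[
  \pi(k):=\sum_{i=1}^n k_iv_i,\qquad |k|:=\sum_{i=1}^n k_i\qquad(k\in\R^n).
\]
Elements of $\ker\pi$ are called {\it relations}. For a set $J$ of $d$ indices
$j_1<\cdots<j_d$ we put $[J]:=\det(v_{j_1},\ldots,v_{j_d})$ and
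$x^J:=x_{j_1}\cdots x_{j_d}$. The following polynomials in $x_1,\ldots,x_n$
occur on both sides of the mirror:
\[
  \kappa:=\sum_{i=1}^n x_i,\qquad
  L_u:=\sum_{i=1}^n u(v_i)\,x_i,\qquad
  h:=\sum_J\,[J]^2x^J .
\]
Here $u$ is any linear function $M\to\Q$.

Set $y_i:=a_it^{v_i}$ and consider the Laurent polynomial
\[
  f(t):=1-\kappa(y)=1-\sum_{i=1}^n a_it^{v_i}.
\]
Let $\theta_j:=t_j\,\partial/\partial t_j$ for $1\le j\le d$, let $\theta_0$ be
the identity, and put
\[
  f_j:=\theta_jf,\qquad H_f:=\det(\theta_i\theta_jf)_{0\le i,j\le d}.
\]
Denote by $I^s_\Delta$ the $\C$-span of the monomials $t^m$ with $m$ in the
interior of $s\Delta$. The definition of the toric residue rests on the fact
that for generic $a\in\C^n$
\begin{equation}\label{split}
  I_\Delta^{d+1}=\C H_f\oplus
  \left(f_0I^d_\Delta+f_1I^d_\Delta+\cdots+f_dI^d_\Delta\right),
\end{equation}
see \cite{Ba,Cox,CDS}.

\begin{dfn}
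The {\bf toric residue} is the linear form $\Res_f:I^{d+1}_\Delta\to\C$ which
is zero on the second summand of (\ref{split}) and satisfies
$\Res_f(H_f)=\Vol(\Delta)$.
\end{dfn}

This is the definition in \cite[Section 2]{BM}, with the homogenizing variable
$t_0$ set to $1$. Note that by reflexivity the interior lattice points of
$(s+1)\Delta$ are the lattice points of $s\Delta$.

For $1\le j\le d$ we have $f_j=-L_u(y)$, where $u$ is the $j$-th coordinate on
$M$. The matrix $(\theta_i\theta_jf)_{1\le i,j\le d}$ equals
$-\sum_l y_l\,v_lv_l^{\top}$, so its determinant is $(-1)^dh(y)$ by the
Cauchy--Binet formula. Expanding $H_f$ along its first row
$(f,f_1,\ldots,f_d)$, we get
\begin{equation}\label{row}
  H_f\equiv(-1)^d f\,h(y)\pmod{f_1,\ldots,f_d}
\end{equation}
in the ring $\Q[a][t_1^{\pm1},\ldots,t_d^{\pm1}]$.

\section{Morrison--Plesser moduli spaces}

Let $\cT$ be a coherent triangulation of $\Delta$ with vertex set $A$ in which
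every $d$-simplex has $0$ as a vertex. The cones over the simplices form a
complete simplicial fan $\Si$, with toric variety $\P$. We identify a cone
with the set of indices of its generators, and $\sigma$ always denotes a
$d$-dimensional cone. The vectors $v_i$ ($i\in\sigma$) lie on a common facet of
$\Delta$, and
\begin{equation}\label{vol}
  \sum_\sigma\big|[\sigma]\big|=\Vol(\Delta).
\end{equation}

For $\omega\in\R^n$, let $\omega_\sigma$ be the linear function on $M_\R$ with
$\omega_\sigma(v_i)=\omega_i$ for $i\in\sigma$. We call $\omega$ {\it ample} if
$\omega_\sigma(v_j)<\omega_j$ for all $\sigma$ and all $j\notin\sigma$. Ample
vectors form an open set, which is nonempty because $\cT$ is coherent. The
{\it Mori cone} $K_{\rm eff}(\P)$ consists of the relations $\beta$ with
$\omega\cdot\beta\ge0$ for all ample $\omega$. Such $\beta$ satisfy
$|\beta|\ge0$, since $(1,\ldots,1)$ is a limit of ample vectors.

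Consider the group
\[
  G:=\Big\{g\in(\C^*)^n\;:\;\prod_i g_i^{u(v_i)}=1
  \ \text{ for all } u\in{\rm Hom}(M,\Z)\Big\}.
\]

\begin{dfn}
For any $b\in\Z^n$, let $G$ act on
$\bigoplus_{i=1}^n\C^{\max(b_i+1,\,0)}$, multiplying the $i$-th summand by
$g_i$. Let $U(b)$ be the open set of all $(z^{(1)},\ldots,z^{(n)})$ such that
$\{i:z^{(i)}=0\}$ is a cone of $\Si$. We put
\[
  \P_b:=U(b)/G,
\]
and denote by $[D_i]\in H^2(\P_b,\Q)$ the first Chern class of the character
$g\mapsto g_i$. For a lattice point
$\beta=(b_1,\ldots,b_n)\in K_{\rm eff}(\P)$, one calls $\P_\beta$ the
{\bf Morrison--Plesser moduli space} and
\[
  \Phi_\beta:=([D_1]+\cdots+[D_n])^{|\beta|}\prod_{b_i<0}[D_i]^{-b_i-1}
\]
the {\bf Morrison--Plesser class}.
\end{dfn}

For $b=0$ this is the usual presentation of $\P$ as a GIT quotient with
respect to an ample character \cite[Chapter 14]{CLS}. Semistability of a point
depends only on which $z^{(i)}$ vanish, so $U(b)$ is the semistable locus for
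every $b$. The stabilizers on $U(b)$ are finite, and there are no nonconstant
invariant monomials because $\Si$ is complete. Thus $\P_b$ is either empty or a
projective toric orbifold. Its dimension is $d+|b|$ if all $b_i\ge-1$.

We integrate over $\P_b$ in the orbifold sense \cite{Vi}: a point with
stabilizer $\Gamma$ counts as $1/|\Gamma|$, and integrals over the empty set
are zero. Remark~\ref{orbi} shows that the conjecture forces this convention.

Suppose $b_i\ge0$. The last coordinate of $z^{(i)}$ is a section of a line
bundle with Chern class $[D_i]$, and it vanishes transversally along
$\P_{b-\eps_i}$. Hence, for every polynomial $Q$,
\begin{equation}\label{cut}
  \int_{\P_b}[D_i]\,Q([D])=\int_{\P_{b-\eps_i}}Q([D]).
\end{equation}
This lets us collect all intersection numbers in one linear form.

\begin{dfn}\label{bracket}
For $Q\in\Q[x_1^{\pm1},\ldots,x_n^{\pm1}]$, choose $b\in\Z^n$ with all
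$b_i\ge-1$ such that $x^bQ$ is a polynomial, and put
\[
  \la Q\ra:=\int_{\P_b}(x^bQ)([D_1],\ldots,[D_n]).
\]
By (\ref{cut}), this number does not change when a coordinate of $b$ is
increased. So it is independent of $b$.
\end{dfn}

For $k\in\Z^n$ we write $\pos(k):=\{i:k_i>0\}$.

\begin{prop}\label{rules}
The linear form $\la\,\cdot\,\ra$ has the following properties.

$(i)$ $\la L_uQ\ra=0$ for all $u$ and $Q$.

$(ii)$ $\la x^k\ra=0$ unless $|k|=d$ and $\pos(k)\in\Si$.

$(iii)$ $\la x^\sigma\ra=1/\big|[\sigma]\big|$.

$(iv)$ For every polynomial $P$ and lattice point
$\beta\in K_{\rm eff}(\P)$,
\[
  \la P\,\kappa^{|\beta|}x^{-\beta}\ra=
  \int_{\P_\beta}P([D_1],\ldots,[D_n])\,\Phi_\beta .
\]
\end{prop}

\begin{proof}
For integral $u$, the class $\sum u(v_i)[D_i]$ comes from the trivial character
of $G$. This gives $(i)$. To compute $\la x^k\ra$, take $b_i=\max(-k_i,-1)$.
Then $\P_b$ is empty unless $\pos(k)\in\Si$, and the integrand has the right
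degree only if $|k|=d$. This gives $(ii)$. If $x^k=x^\sigma$, then
$U(b)=(\C^*)^{n-d}$ is a single orbit. Its stabilizer is the kernel of the
isogeny of $(\C^*)^d$ with matrix $(v_i)_{i\in\sigma}$, which has order
$\big|[\sigma]\big|$. This gives $(iii)$. For $(iv)$, apply
Definition~\ref{bracket} with the vector obtained from $\beta$ by replacing
each negative coordinate by $-1$. This vector defines the same space
$\P_\beta$.
\end{proof}

\begin{rem}
The number $\la Q\ra$ is the one which Borisov defines through a direct limit
of higher Stanley--Reisner rings \cite[Section 2]{Bo}. In \cite{SV,Ka} it
appears as the Jeffrey--Kirwan residue of $Q/(x_1\cdots x_n)$ on the space of
relations. We need neither description.
\end{rem}

\section{Integration by parts and the Hessian}

In the language of residues, the next lemma says that the Jeffrey--Kirwan
residue of a directional derivative is zero, a fact known from the work of
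Brion and Vergne \cite{BV}. We prove it directly, by the reduction to
squarefree monomials which is familiar from the cohomology of toric varieties
\cite[Section 5.2]{Fu}.

\begin{lemm}\label{parts}
For every relation $\ell\in\Q^n$ and every $k\in\Z^n$ with $|k|=d+1$,
\[
  \sum_{i=1}^n\ell_i\,(k_i-1)\,\la x^{k-\eps_i}\ra=0 .
\]
\end{lemm}

\begin{proof}
Denote the left side by $\psi(x^k)$ and extend $\psi$ linearly. If $k_i\ne1$,
then $\pos(k-\eps_i)=\pos(k)$. So $\psi(x^k)=0$ unless $\pos(k)\in\Si$, by
Proposition~\ref{rules}$(ii)$. Moreover, for $|p|=d$,
\[
  \psi(L_ux^p)=\sum_i\ell_i\,(p_i-1)\,\la L_ux^{p-\eps_i}\ra
  +u(\pi(\ell))\,\la x^p\ra=0,
\]
by Proposition~\ref{rules}$(i)$ and because $\pi(\ell)=0$.

Suppose that $\psi(x^k)\ne0$, and choose such a $k$ with
$e(k):=\sum_i\max(k_i-1,0)$ minimal. Then $\pos(k)$ lies in some $\sigma$.
Since $\sigma$ has $d$ elements and $|k|=d+1$, there is $i\in\sigma$ with
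$k_i\ge2$. Let $u$ be $1$ on $v_i$ and $0$ on the other generators of $\sigma$.
The equation $\psi(L_ux^{k-\eps_i})=0$ reads
\[
  \psi(x^k)=-\sum_{j\notin\sigma}u(v_j)\,\psi(x^{k-\eps_i+\eps_j}).
\]
Here $k_j\le0$, so $e(k-\eps_i+\eps_j)=e(k)-1$. By minimality the right side is
zero, a contradiction.
\end{proof}

The following identity is the heart of the conjecture. Its proof replaces the
calculations in \cite[Theorem 4.5]{Bo}.

\begin{prop}\label{hess}
We have $\la h\ra=\Vol(\Delta)$, and $\la h\,x^{-\beta}\ra=0$ for every nonzero
relation $\beta=(b_1,\ldots,b_n)\in\Z^n$.
\end{prop}

\begin{proof}
The first claim follows from Proposition~\ref{rules}$(ii)$, $(iii)$ and
(\ref{vol}). For the second, write
$\eps_J=\eps_{j_1}\wedge\cdots\wedge\eps_{j_d}$ and consider the $d$-vector
\[
  \eta:=\sum_J\,[J]\,\la x^Jx^{-\beta}\ra\,\eps_J\ \in\ {\textstyle\bigwedge^d}\R^n .
\]
The map $\pi_*:\bigwedge^d\R^n\to\bigwedge^dM_\R=\R$ sends $\eps_J$ to $[J]$,
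so $\pi_*\eta=\la h\,x^{-\beta}\ra$.

Take $d+1$ indices $i_0<\cdots<i_d$, and let $J_s$ be the set obtained by
omitting $i_s$. By Cramer's rule, $\ell=\sum_s(-1)^s[J_s]\,\eps_{i_s}$ is a
relation. Apply Lemma~\ref{parts} to $\ell$ and
$k=\eps_{i_0}+\cdots+\eps_{i_d}-\beta$, assuming first that $|\beta|=0$. Since
$k_{i_s}-1=-b_{i_s}$, we get
\[
  \sum_{s=0}^d(-1)^s\,b_{i_s}\,[J_s]\,\la x^{J_s}x^{-\beta}\ra=0 .
\]
If $|\beta|\ne0$, the same equation holds because each term vanishes for
degree reasons. The left side is the coefficient of
$\eps_{i_0}\wedge\cdots\wedge\eps_{i_d}$ in $\beta\wedge\eta$. Hence
$\beta\wedge\eta=0$. As $\beta\ne0$, we have $\eta=\beta\wedge\eta'$ for some
$\eta'$, and therefore $\pi_*\eta=\pi(\beta)\wedge\pi_*\eta'=0$.
\end{proof}

\begin{rem}
The argument was suggested by a formula of Szenes and Vergne \cite{SV}: on the
space of relations, $h/(x_1\cdots x_n)$ is, up to a constant, the Jacobian of
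the functions $\log x^{\beta}$, where $\beta$ runs over a basis of relations.
So Proposition~\ref{hess} is an analogue of the fact that
$q^{-s}\,dq/q$ has no residue for $s\neq0$.
\end{rem}

\section{Toric Residue Mirror Conjecture}

Let $P\in\Q[x_1,\ldots,x_n]$ be homogeneous of degree $d$. Then $P(y)$ is
supported in $d\Delta$, hence lies in $I^{d+1}_\Delta$, and we can put
\[
  R_P(a):=(-1)^d\Res_f\big(P(a_1t^{v_1},\ldots,a_nt^{v_n})\big).
\]
We recall what is meant by its expansion at $\cT$. The function $R_P$ is a
polynomial in $a$ divided by a power of the principal $A$-determinant $E_A(f)$
\cite[Theorem 1.4]{CDS}. The Newton polytope of $E_A(f)$ is the secondary
polytope ${\rm Sec}(A)$. As the constant coefficient of $f$ is $1$, we regard
it as the convex hull in $\R^n$ of the vectors
\[
  v_{\cT'}:=\sum_{\tau\in\cT'}\Vol(\tau)
  \sum_{i\,:\,v_i\text{ is a vertex of }\tau}\eps_i ,
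\]
where $\cT'$ runs over the triangulations of $\Delta$ with vertices in $A$ and
$\tau$ over their $d$-simplices. The point $v_\cT$ is a vertex of this polytope
\cite[Chapter 7, Theorem 1.7 and Chapter 10, Theorem 1.4]{GKZ}. Write
$E_A(f)=c\,a^{v_\cT}(1-E')$, where $E'$ has no constant term. The
{\it Laurent expansion of $R_P$ at $v_\cT$} is obtained by expanding
$1/(1-E')$ as a geometric series.

The following is \cite[Conjecture 4.6]{BM}.

\begin{theo}\label{main}
For every homogeneous $P\in\Q[x_1,\ldots,x_n]$ of degree $d$, the Laurent
expansion of $R_P(a)$ at the vertex $v_\cT$ equals
\[
  I_P(a):=\sum_{\beta\in K_{\rm eff}(\P)\cap\Z^n}
  a^\beta\int_{\P_\beta}P([D_1],\ldots,[D_n])\,\Phi_\beta .
\]
\end{theo}

We compare the two series inside a field. Fix an ample $\omega$ whose
coordinates are linearly independent over $\Q$, and call $\omega\cdot k$ the
{\it weight} of $a^k$. Let $\F$ be the ring of formal sums
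$\sum_{k\in\Z^n}c_ka^k$, $c_k\in\Q$, having only finitely many terms of weight
below any given bound. A nonzero element of $\F$ has a unique term of lowest
weight, so a geometric series inverts it. Thus $\F$ is a field containing
$\Q(a)$. We need two standard consequences of convexity
(cf.\ \cite[Section 5]{Bo}).

\begin{lemm}\label{field}
$(i)$ The image of $R_P$ in $\F$ is its Laurent expansion at $v_\cT$.

$(ii)$ Let $m\in M$. Any formal sum $\sum c_ka^{-k}$ over the $k\in\Z^n$ with
$\pi(k)=m$ and $\pos(k)\in\Si$ belongs to $\F$. If $m=0$, all such $k$ satisfy
$-k\in K_{\rm eff}(\P)$.
\end{lemm}

\begin{proof}
$(i)$ We must show that $a^{v_\cT}$ has the lowest weight among the monomials
of $E_A(f)$. Let $\varphi_{\cT'}$ be the function on $\Delta$ which is affine
on the simplices of $\cT'$ and takes the value $\omega_i$ at a vertex $v_i$ and
the value $0$ at $0$, if $0$ is a vertex. Then
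$\omega\cdot v_{\cT'}=(d+1)!\int_\Delta\varphi_{\cT'}$. Since $\omega$ is
ample, $\varphi_\cT=\max_\sigma\omega_\sigma$ is convex. So
$\varphi_\cT\le\varphi_{\cT'}$ for all $\cT'$.

$(ii)$ If $\pos(k)\subset\sigma$, the weight of $a^{-k}$ is
\[
  -\omega\cdot k=-\omega_\sigma(m)+
  \sum_{j\notin\sigma}(-k_j)\big(\omega_j-\omega_\sigma(v_j)\big),
\]
where $-k_j\ge0$ and $\omega_j-\omega_\sigma(v_j)>0$. An upper bound for the
weight leaves finitely many choices for $(k_j)_{j\notin\sigma}$, and these
determine $k$ because $\pi(k)=m$. For $m=0$ the same formula gives
$-\omega\cdot k\ge0$ for every ample $\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For a Laurent polynomial $Q(x)$, let $\la Q/(1-\kappa)\ra$ stand for
$\sum_{s\ge0}\la Q\kappa^s\ra$. This sum is finite by
Proposition~\ref{rules}$(ii)$. Following \cite[Section 3]{Bo}, we define an
$\F$-linear map $\rho:\F[t_1^{\pm1},\ldots,t_d^{\pm1}]\to\F$ by
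\[
  \rho(t^m):=\sum_{k\in\Z^n,\ \pi(k)=m}
  \Big\la\frac{x^k}{1-\kappa}\Big\ra\,a^{-k}.
\]
Multiplying $x^k$ by a variable can only enlarge $\pos(k)$. So only those $k$
with $\pos(k)\in\Si$ contribute, and the sum lies in $\F$ by
Lemma~\ref{field}$(ii)$. For every polynomial $Q(x)$ we have
\begin{equation}\label{shift}
  \rho\big(Q(y)\,t^m\big)=\sum_{\pi(k)=m}
  \Big\la\frac{Q(x)\,x^k}{1-\kappa}\Big\ra\,a^{-k}.
\end{equation}
Indeed, for $Q=x^p$ we have $Q(y)=a^pt^{\pi(p)}$, and (\ref{shift}) follows by
shifting the summation index by $p$. We now apply (\ref{shift}) four times.
\smallskip

{\sc Step 1.} Take $Q=L_u$. By Proposition~\ref{rules}$(i)$, the map $\rho$
vanishes on the ideal generated by $f_1,\ldots,f_d$.
\smallskip

{\sc Step 2.} Take $Q=1-\kappa$. We get
$\rho(ft^m)=\sum_{\pi(k)=m}\la x^k\ra a^{-k}$. We claim that this is zero if
$m$ lies in the interior of $d\Delta$. If $\la x^k\ra\ne0$, then $|k|=d$ and
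$\pos(k)$ lies in some $\sigma$. Let $u$ be the linear function equal to $1$ on
the facet of $\Delta$ which contains the generators of $\sigma$. Then $u\le1$
on $\Delta$, and $u(v_i)=1$ whenever $k_i>0$. Hence
$u(\pi(k))=\sum k_iu(v_i)\ge|k|=d$, so $\pi(k)$ is not in the interior of
$d\Delta$.
\smallskip

{\sc Step 3.} Take $Q=(1-\kappa)h$ and $m=0$. By (\ref{row}), Step 1 and
Proposition~\ref{hess},
\[
  (-1)^d\rho(H_f)=\rho\big(f\,h(y)\big)
  =\sum_{\pi(\beta)=0}\la h\,x^{-\beta}\ra\,a^\beta=\Vol(\Delta).
\]

{\sc Step 4.} Take $Q=P$ and $m=0$, and write $k=-\beta$. By
Lemma~\ref{field}$(ii)$, only $\beta\in K_{\rm eff}(\P)$ contribute. For
degree reasons only the term $\kappa^{|\beta|}$ of $1/(1-\kappa)$ matters. So
Proposition~\ref{rules}$(iv)$ gives
\[
  \rho\big(P(y)\big)=\sum_{\beta\in K_{\rm eff}(\P)\cap\Z^n}
  \la P\,\kappa^{|\beta|}x^{-\beta}\ra\,a^\beta=I_P(a).
\]

By (\ref{split}), $H_f$ and the products $f_jt^m$ with $t^m\in I_\Delta^d$ span
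$I^{d+1}_\Delta$ for generic $a$. This is a rank condition on a matrix with
entries in $\Q[a]$, so it holds over $\Q(a)$ as well. Thus
\[
  P(y)=r(a)\,H_f+f_0g_0+\cdots+f_dg_d,
\]
where $r\in\Q(a)$ and the $g_j$ are Laurent polynomials over $\Q(a)$ supported
in the interior of $d\Delta$. Applying $\Res_f$, we find
$R_P=(-1)^dr\Vol(\Delta)$. Applying $\rho$ and Steps 1--4, we find
$I_P=(-1)^dr\Vol(\Delta)$. So $R_P=I_P$ in $\F$, and
Lemma~\ref{field}$(i)$ finishes the proof.
\end{proof}

\begin{rem}
The constant term of $I_P$ is $\int_\P P([D_1],\ldots,[D_n])$, which is the
case settled in \cite[Theorem 4.8]{BM}. The case $P=\kappa Q$ is the one
relevant to Yukawa couplings \cite[Section 9]{BM}. We have not used that every
$v_i$ is a vertex of $\cT$, so with the above definitions of $\P_\beta$ and
$K_{\rm eff}(\P)$ the theorem also holds if $\cT$ omits some of them. As in
\cite{SV}, reflexivity can be weakened to the condition that $0$ is an interior
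point of the lattice polytope $\Delta$.
\end{rem}

\begin{rem}\label{orbi}
If $\P$ is smooth, or if all $b_i\ge0$, then $G$ acts effectively on
$U(\beta)$, and our integral is the ordinary one over the toric variety
$\P_\beta$. In general it is the ordinary integral divided by the order of the
generic stabilizer. By (\ref{cut}), it agrees with the integral used in
\cite[Sections 4 and 5]{Ka}. The factor cannot be omitted. Take
\[
  v_1,\ldots,v_5=(-2,1),\ (-1,1),\ (1,1),\ (2,1),\ (0,-1)
\]
and $\beta=(1,-1,-1,1,0)$. Since $y_1y_4=a^\beta y_2y_3$, the coefficient of
$a^\beta$ in $R_{x_1x_4}$ is the constant term of $R_{x_2x_3}$, namely
$\int_\P[D_2][D_3]=1/2$. On the other side, $\Phi_\beta=1$, the variety
underlying $\P_\beta$ is $\P^1\times\P^1$ with rulings $[D_1]$ and $[D_4]$, and
the generic stabilizer has order $2$.
\end{rem}

\section{Weighted projective spaces and products of projective spaces}

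In the two families treated in \cite[Sections 7 and 8]{BM}, the form
$\la\,\cdot\,\ra$ can be written down at once. Theorem~\ref{main} then computes
the toric residue without any summation over critical points.

\begin{exam}
Let $n=d+1$, and let $v_1,\ldots,v_n$ generate $M$ and satisfy
$\sum w_iv_i=0$, where the $w_i$ are positive integers with greatest common
divisor $1$. Then $\P=\P(w_1,\ldots,w_n)$. If all $b_i\ge0$, then $\P_b$ is the
weighted projective space in which $w_i$ is repeated $b_i+1$ times. We have
$[D_i]=w_i\xi$ for a class $\xi$ whose top power has integral
$\prod w_i^{-b_i-1}$. Hence $\la Q\ra=Q(w)/(w_1\cdots w_n)$ for every Laurent
polynomial $Q$ which is homogeneous of degree $d$. Summing over $\beta=sw$,
$s\ge0$, we obtain
\[
  R_P(a)=\frac{P(w_1,\ldots,w_n)}{w_1\cdots w_n}\cdot\frac1{1-\mu\,a^w},
  \qquad \mu=\frac{|w|^{|w|}}{w_1^{w_1}\cdots w_n^{w_n}} .
\]
\end{exam}

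\begin{exam}
Let $\P=\P^{d_1}\times\cdots\times\P^{d_r}$. The variables fall into $r$ groups
of sizes $n_j=d_j+1$. Let $q_j$ be the product of the $a_i$ in the $j$-th
group. If all $b_i\ge0$, then $\P_b$ is again a product of $r$ projective
spaces. So $\la\,\cdot\,\ra$ is $1$ on the Laurent monomials of multidegree
$(d_1,\ldots,d_r)$ and $0$ on all others. For a monomial $P$ of multidegree
$(k_1,\ldots,k_r)$ with $\sum k_j=d$, the multinomial theorem gives
\[
  R_P(a)=\sum_{s_1,\ldots,s_r\ge0}(n_1s_1+\cdots+n_rs_r)!\,
  \prod_{j=1}^r\frac{n_j^{\,n_js_j+d_j-k_j}}{(n_js_j+d_j-k_j)!}\;q_j^{s_j},
\]
where terms containing the factorial of a negative integer are omitted.
\end{exam}

\begin{thebibliography}{KOUY}

\bibitem[Ba]{Ba} V.~V.~Batyrev, {\it Variations of the mixed Hodge structure of
affine hypersurfaces in algebraic tori}, Duke Math. J. {\bf 69} (1993),
349--409.

\bibitem[BM]{BM} V.~V.~Batyrev and E.~N.~Materov, {\it Toric residues and
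mirror symmetry}, Mosc. Math. J. {\bf 2} (2002), 435--475;
arXiv:math/0203216.

\bibitem[Bo]{Bo} L.~A.~Borisov, {\it Higher Stanley--Reisner rings and toric
residues}, Compos. Math. {\bf 141} (2005), 161--174. Numbering as in
arXiv:math/0306307.

\bibitem[BV]{BV} M.~Brion and M.~Vergne, {\it Arrangement of hyperplanes I:
Rational functions and Jeffrey--Kirwan residue}, Ann. Sci. \'Ecole Norm. Sup.
(4) {\bf 32} (1999), 715--741.

\bibitem[CDS]{CDS} E.~Cattani, A.~Dickenstein and B.~Sturmfels, {\it Residues
and resultants}, J. Math. Sci. Univ. Tokyo {\bf 5} (1998), 119--148.

\bibitem[Cox]{Cox} D.~A.~Cox, {\it Toric residues}, Ark. Mat. {\bf 34} (1996),
73--96.

\bibitem[CLS]{CLS} D.~A.~Cox, J.~B.~Little and H.~K.~Schenck, {\it Toric
Varieties}, Grad. Stud. Math. {\bf 124}, Amer. Math. Soc., 2011.

\bibitem[Fu]{Fu} W.~Fulton, {\it Introduction to Toric Varieties}, Ann. of
Math. Stud. {\bf 131}, Princeton Univ. Press, 1993.

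\bibitem[GKZ]{GKZ} I.~M.~Gelfand, M.~M.~Kapranov and A.~V.~Zelevinsky,
{\it Discriminants, Resultants, and Multidimensional Determinants},
Birkh\"auser, 1994.

\bibitem[Ka]{Ka} K.~Karu, {\it Toric residue mirror conjecture for Calabi--Yau
complete intersections}, J. Algebraic Geom. {\bf 14} (2005), 741--760.
Numbering as in arXiv:math/0311338.

\bibitem[KOUY]{KOUY} B.~Kim, J.~Oh, K.~Ueda and Y.~Yoshida, {\it Residue mirror
symmetry for Grassmannians}, arXiv:1607.08317.

\bibitem[MP]{MP} D.~R.~Morrison and M.~R.~Plesser, {\it Summing the instantons:
quantum cohomology and mirror symmetry in toric varieties}, Nuclear Phys. B
{\bf 440} (1995), 279--354.

\bibitem[On]{On} R.~Ontani, {\it A Vafa--Intriligator formula for semi-positive
quotients of linear spaces}, arXiv:2505.17845.

\bibitem[SV]{SV} A.~Szenes and M.~Vergne, {\it Toric reduction and a conjecture
of Batyrev and Materov}, Invent. Math. {\bf 158} (2004), 453--495;
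arXiv:math/0306311.

\bibitem[Vi]{Vi} A.~Vistoli, {\it Intersection theory on algebraic stacks and
on their moduli spaces}, Invent. Math. {\bf 97} (1989), 613--670.

\end{thebibliography}

\end{document}
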